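\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{A short proof of the characterization of\\ fractional revival in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan et al.\ [``Fundamentals of fractional revival in graphs'', 2020] determined when proper fractional revival occurs between two vertices of a graph with integer weights, and found its first time. We give a short, self-contained proof of their theorem. It consists of a commutator identity, a sum of squares and a rank count, and it uses neither Galois theory nor the theory of fractionally cospectral and parallel vertices.
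\end{abstract}

\section{Introduction}

Bose \cite{Bose} proposed moving quantum states through a spin network by letting the network evolve freely. For a single excitation, the evolution is the continuous-time quantum walk $U(t)=e^{-\ii tA}$, where $A$ is the adjacency matrix of a weighted graph. The walk has \emph{fractional revival} from a vertex $a$ to a vertex $b$ if
\[
U(\tau)e_a=\alpha e_a+\beta e_b
\]
at some time $\tau>0$. The case $\alpha=0$ is \emph{perfect state transfer}.

Chan, Coutinho, Tamon, Vinet and Zhan \cite{CCTVZ} analyzed fractional revival between cospectral vertices and asked what happens for other pairs. The answer is due to Chan et al.\ \cite[Theorem~10.2]{FFR}, who gave necessary and sufficient spectral conditions for graphs with integer weights. Their proof develops minimum commuting partitions, block decompositions and strong fractional cospectrality over Sections 5--10 of their paper. Godsil and Zhang \cite[Section~2]{GZ} later derived the necessary conditions more briefly, using an induced algebra and the eigenvectors of the $2\times2$ block of $U(\tau)$. Both accounts quote the arithmetic step from Godsil \cite[Theorem~5.5]{Real}, whose proof uses the Galois action on the spectral idempotents and the fact that the eigenvalues are totally real.

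In this paper, we prove the whole theorem, including the arithmetic step, from three short lemmas. There are two savings. First, one entry of $U(\tau)$ decides whether a revival is proper, and a rank count gives that entry, so no block has to be diagonalized. Second, the relevant eigenvalue differences are the roots of a rational polynomial attached to the map $M\mapsto AM-MA$, and the sum of their squares replaces the Galois argument.

Several ingredients are borrowed. The matrices $E_rDE_s$ of Section~\ref{Sec:Partitions} come from \cite{Real}, and the graph they define is the support graph of \cite{GZ}. Its relation to commuting partitions is in \cite[Lemmas~6.4 and~6.5]{FFR}, and the rank count is in \cite[Theorem~5.3]{FFR}. The closest argument to our Lemma~\ref{Lem:Square} is that of Song \cite[Section~3]{Song} for a single periodic vertex. It also uses a rational minimal polynomial and a generator of the group of differences, and then applies Galois theory. We assume none of these results.

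The proof ends with Theorem~\ref{Thm:FR}. The remaining pages settle the boundary cases of the statement and give short proofs of two other results of \cite{FFR}: the description of strongly fractionally cospectral vertices, and the existence of weighted graphs with fractional revival between all pairs.

\section{Preliminaries}

Throughout, $X$ is a connected graph, possibly with loops, whose edges carry non-zero real weights of either sign. Its adjacency matrix has spectral decomposition $A=\sum_{r=0}^d\theta_rE_r$. The complex polynomials in $A$ are exactly the matrices $\sum_r c_rE_r$ with $c_r\in\C$, and one of them is
\[
U(t)=\sum_{r=0}^d e^{-\ii t\theta_r}E_r.
\]
Besides linear algebra, we use only that the algebraic integers form a ring whose rational elements are the integers.

Fix a non-empty set $K\subseteq V(X)$ and put $D=\sum_{u\in K}e_ue_u^T$. A matrix $M$ commutes with $D$ precisely when it is block diagonal with respect to $K$ and its complement. We write $\wt M$ for the principal submatrix of $M$ on $K$.

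\begin{definition}[\cite{FFR}]
The graph $X$ has \textsl{$K$-fractional revival} at time $\tau>0$ if $U(\tau)$ commutes with $D$. The revival is \textsl{proper} if $\wt{U(\tau)}$ is not diagonal.
\end{definition}

For distinct vertices $a$ and $b$, proper $\{a,b\}$-fractional revival is equivalent to
\begin{equation}\label{Eqn:FR}
U(\tau)e_a=\alpha e_a+\beta e_b,\qquad \beta\neq0.
\end{equation}
Indeed, since $\overline{U(\tau)}=U(\tau)^{-1}$, conjugating \eqref{Eqn:FR} gives $e_a=\bar\alpha\,U(\tau)e_a+\bar\beta\,U(\tau)e_b$. So $U(\tau)e_b$ also lies in the span of $e_a$ and $e_b$, and the symmetric matrix $U(\tau)$ is block diagonal. The other direction is immediate.

We call \eqref{Eqn:FR} \textsl{proper fractional revival between $a$ and $b$}. This is the meaning used in \cite{GZ} and in the proof of \cite[Proposition~10.1]{FFR}. The definition in \cite[Section~2]{FFR} also asks that $\alpha\ne0$, and we treat that version in Corollary~\ref{Cor:Strict}.

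\section{Commuting partitions}\label{Sec:Partitions}

Write $r\sim s$ if $E_rDE_s\neq0$. This symmetric relation defines a graph on $\{0,\ldots,d\}$, whose connected components we call the \textsl{classes} of $K$.

\begin{lemma}\label{Lem:Commute}
The matrix $M=\sum_rc_rE_r$ commutes with $D$ if and only if $c_r$ is constant on each class.
\end{lemma}
\begin{proof}
As $\sum_rE_r=I$, a matrix $N$ is zero if and only if $E_rNE_s=0$ for all $r$ and $s$. Now
\[
E_r(MD-DM)E_s=(c_r-c_s)\,E_rDE_s.\qedhere
\]
\end{proof}

In particular, $\sum_{r\in S}E_r$ commutes with $D$ exactly when $S$ is a union of classes. So the classes form the minimum commuting partition $P^K_{min}$ of \cite{FFR}.

\section{Ratio condition}\label{Sec:Ratio}

Let $\Gamma$ be the additive subgroup of $\R$ generated by the finite set
\[
G=\{\theta_r-\theta_s: r\sim s\}.
\]
Summing along paths, we see that $\Gamma$ is also generated by the differences $\theta_r-\theta_s$ with $r$ and $s$ in a common class. It is cyclic exactly when the non-zero differences of this kind have rational ratios, which is the \textsl{ratio condition} of \cite{FFR}. Thus Lemma~\ref{Lem:Commute} yields their Theorem~5.5 in the following form.

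\begin{corollary}\label{Cor:Times}
Suppose $K\neq V(X)$. Then $K$-fractional revival occurs if and only if $\Gamma=\delta\Z$ for some $\delta>0$. In that case, it occurs precisely at the positive integer multiples of $2\pi/\delta$.
\end{corollary}
\begin{proof}
Since $X$ is connected, $A$ does not commute with $D$, so $\Gamma\ne\{0\}$ by Lemma~\ref{Lem:Commute}. By the same lemma, $U(\tau)$ commutes with $D$ if and only if $\Gamma\subseteq(2\pi/\tau)\Z$. Both claims follow, as subgroups of cyclic groups are cyclic.
\end{proof}

\begin{lemma}\label{Lem:Square}
If $X$ has integer weights and $\Gamma=\delta\Z$ with $\delta>0$, then $\delta^2$ is an integer.
\end{lemma}
\begin{proof}
Let $L$ be the linear map $M\mapsto AM-MA$. For every polynomial $f$,
\[
E_r\big(f(L)D\big)E_s=f(\theta_r-\theta_s)\,E_rDE_s,
\]
so $f(L)D=0$ if and only if $f$ vanishes on $G$. The monic polynomial $\prod_{\gamma\in G}(x-\gamma)$ therefore records the first linear dependence among the integer matrices $D,LD,L^2D,\ldots$. Hence its coefficients are rational, and so is the sum $\sum_{\gamma\in G}\gamma^2$ of the squares of its roots.

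This sum is a positive integer multiple of $\delta^2$, so $\delta^2$ is rational. But $\delta$ is an integer combination of eigenvalues of $A$, so $\delta^2$ is also an algebraic integer.
\end{proof}

\section{Fractional revival on two vertices}\label{Sec:Two}

From now on $K=\{a,b\}$, with $a\ne b$. The next definition is \cite[Definition~9.2]{FFR}, written out.

\begin{definition}
The vertices $a$ and $b$ are \textsl{strongly fractionally cospectral} if some polynomial in $A$ commutes with $D$ and has non-zero $(a,b)$-entry.
\end{definition}

For a class $C$, put $F_C=\sum_{r\in C}E_r$.

\begin{lemma}\label{Lem:Two}
Let $a$ and $b$ be strongly fractionally cospectral. Then $F_CD\neq0$ for exactly two classes, $C_1$ and $C_2$, and all other classes are singletons. Moreover, there is a real $\kappa\ne0$ such that every $M=\sum_rc_rE_r$ commuting with $D$ satisfies
\begin{equation}\label{Eqn:Entry}
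M_{a,b}=\kappa\,(c_h-c_j)\qquad\text{for $h\in C_1$ and $j\in C_2$.}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Commute}, the matrices $F_CD$ are orthogonal projections. Their sum is $D$, so, taking traces, their ranks add up to two. If $M$ commutes with $D$, and $c_C$ is the value of $c_r$ on $C$, then
\[
M_{a,b}=(MD)_{a,b}=\sum_Cc_C\,(F_CD)_{a,b}.
\]
Thus at most two of the numbers $(F_CD)_{a,b}$ are non-zero, and by hypothesis at least one is. They add up to $D_{a,b}=0$, so there are exactly two, say $\kappa$ and $-\kappa$. This gives $C_1$, $C_2$ and \eqref{Eqn:Entry}. If $r$ lies in any other class $C$, then $E_rD=E_rF_CD=0$, so $C=\{r\}$.
\end{proof}

These are the classes called $C_1$ and $C_2$ in \cite[Section~10]{FFR}. We can now prove the characterization.

\begin{theorem}[{\cite[Theorem~10.2]{FFR}}]\label{Thm:FR}
Let $X$ have integer weights and at least three vertices. There is proper fractional revival between $a$ and $b$ if and only if all of the following hold.
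\begin{enumerate}[(i)]
\item The vertices $a$ and $b$ are strongly fractionally cospectral, with classes $C_1$ and $C_2$ as in Lemma~\ref{Lem:Two}.
\item For some square-free positive integer $\Delta$, the numbers
\[
\frac{\theta_r-\theta_s}{\sqrt\Delta}\qquad(r,s\in C_1\ \text{ or }\ r,s\in C_2)
\]
are integers.
\item If $g$ is the greatest common divisor of these integers, then for some $h\in C_1$ and $j\in C_2$,
\[
\eta:=\frac{\theta_j-\theta_h}{g\sqrt\Delta}\notin\Z.
\]
\end{enumerate}
In that case, the times of proper fractional revival are the numbers $\tau_k=2\pi k/(g\sqrt\Delta)$ with $k$ a positive integer and $k\eta\notin\Z$. The least of them is $2\pi/(g\sqrt\Delta)$.
\end{theorem}
\begin{proof}
Suppose proper fractional revival occurs at time $\tau$. Then the matrix $U(\tau)$ shows that (i) holds. By Corollary~\ref{Cor:Times} and Lemma~\ref{Lem:Square}, the group $\Gamma$ is generated by the square root of a positive integer, which gives (ii).

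For both directions we may therefore assume (i) and (ii). The classes other than $C_1$ and $C_2$ are singletons, so $\Gamma=g\sqrt\Delta\,\Z$, and $g>0$ because $\Gamma\neq\{0\}$. By Corollary~\ref{Cor:Times}, the times of $K$-fractional revival are $\tau_1,\tau_2,\ldots$. For any $h\in C_1$ and $j\in C_2$, Equation~\eqref{Eqn:Entry} gives
\[
U(\tau_k)_{a,b}=\kappa\,e^{-\ii\tau_k\theta_h}\big(1-e^{-2\pi\ii k\eta}\big).
\]
So the revival at $\tau_k$ is proper exactly when $k\eta\notin\Z$. This happens for some $k$ if and only if it happens for $k=1$, which is (iii).
\end{proof}

In \cite{FFR}, condition (ii) is written as $\theta_h=\rho_1+\sigma_h\sqrt\Delta$ and $\theta_j=\rho_2+\omega_j\sqrt\Delta$, where the real numbers $\sigma_h$ differ by integers and so do the $\omega_j$. This is the same condition. Their third condition reads $k\eta\notin\Z$, with $k$ the multiplier of the time, and the theorem covers every $k$.

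Nothing is lost by assuming three vertices. If $V(X)=\{a,b\}$, then $D=I$, both classes are singletons and $g=0$, so (iii) has no meaning. Here \eqref{Eqn:Entry} shows that proper fractional revival occurs at every $\tau>0$ with $\tau(\theta_0-\theta_1)\notin2\pi\Z$, and there is no least time.

\section{Strongly fractionally cospectral vertices}\label{Sec:SFC}

Condition (i) is often used in other forms, which we now recover; compare \cite[Theorem~9.1 and Corollary~9.3]{FFR}. The weights may again be real. Recall that $a$ and $b$ are \textsl{fractionally cospectral} if the matrices $\wt{E_r}$ commute, and \textsl{parallel} if each $\wt{E_r}$ has rank at most one. For real $p$ and $q$ with $p^2+q^2=1$, put
\[
x=pe_a+qe_b,\qquad y=-qe_a+pe_b.
\]

\begin{proposition}\label{Prop:SFC}
These three statements are equivalent.
\begin{enumerate}[(a)]
\item $a$ and $b$ are strongly fractionally cospectral.
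\item $a$ and $b$ are fractionally cospectral and parallel, and $(A^\ell)_{a,b}\neq0$ for some $\ell$.
\item For some $p$ and $q$ as above with $pq\ne0$, each $E_r$ annihilates $x$ or $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a). Some power of $A$ has non-zero $(a,b)$-entry, since some polynomial in $A$ does. The two orthogonal projections in Lemma~\ref{Lem:Two} have rank one and sum $D$, so for suitable $p$ and $q$,
\begin{equation}\label{Eqn:xy}
F_{C_1}D=xx^T,\qquad F_{C_2}D=yy^T.
\end{equation}
For $r\in C$ we have $DE_rD=(F_CD)E_r(F_CD)$, which is a multiple of $xx^T$ or of $yy^T$. This gives (b).

Assume (b). The real symmetric matrices $\wt{E_r}$ have common orthonormal eigenvectors $(p,q)^T$ and $(-q,p)^T$. They are not all diagonal, so $pq\neq0$. Each is singular, so one of its eigenvalues $\|E_rx\|^2$ and $\|E_ry\|^2$ is zero. This gives (c).

Assume (c), and let $F$ be the sum of those $E_r$ that annihilate $y$. Then $Fy=0$ and $Fx=x$, so $FD=xx^T$. Transposing gives $DF=FD$, and $F_{a,b}=pq\neq0$. This gives (a).
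\end{proof}

The last requirement in (b) follows from connectivity when the weights are positive. With weights of both signs it cannot be dropped.

\begin{example}
Give the edges $au$, $av$, $bu$, $bv$ of a $4$-cycle the weights $1$, $1$, $2$, $-2$. The spans of $\{e_a,e_u+e_v\}$ and $\{e_b,e_u-e_v\}$ are orthogonal and $A$-invariant, with eigenvalues $\pm\sqrt2$ and $\pm2\sqrt2$ respectively. Every $\wt{E_r}$ is diagonal of rank one, and $(A^\ell)_{a,b}=0$ for all $\ell$. There are two classes, and both matrices $\wt{F_C}$ are non-zero and diagonal. So Proposition~6.2 and Theorem~9.1 of \cite{FFR} need an extra hypothesis for such weights. Theorem~\ref{Thm:FR} does not.
\end{example}

We can also separate perfect state transfer from the other proper revivals.

\begin{corollary}\label{Cor:Strict}
Let $X$ be as in Theorem~\ref{Thm:FR}. Equation~\eqref{Eqn:FR} holds with $\alpha\beta\neq0$ at some time if and only if (i)--(iii) hold and, with $p$ and $q$ as in \eqref{Eqn:xy}, we have $p^2\neq q^2$ or $\eta\notin\frac12+\Z$. The least such time is then $2\pi/(g\sqrt\Delta)$.
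\end{corollary}
\begin{proof}
We may assume (i)--(iii). By \eqref{Eqn:xy}, at time $\tau_k$ we have
\[
\alpha=e^{-\ii\tau_k\theta_h}\big(p^2+q^2e^{-2\pi\ii k\eta}\big).
\]
If $p^2=q^2$ and $\eta\in\frac12+\Z$, then $\alpha=0$ for odd $k$ and $\beta=0$ for even $k$. Otherwise $\alpha\beta\neq0$ for $k=1$.
\end{proof}

\begin{example}
For the ends of the path on three vertices, the two classes carry the eigenvalues $\{\pm\sqrt2\}$ and $\{0\}$. Here $\Delta=g=2$, $\eta=\pm\frac12$ and $p^2=q^2$. Conditions (i)--(iii) hold, yet every proper revival is perfect state transfer. So Theorem~\ref{Thm:FR} is correct only if ``proper'' allows $\alpha=0$.
\end{example}

\section{Polygamy}

Answering a second question from \cite{CCTVZ}, Chan et al.\ \cite[Section~11]{FFR} built weighted cubelike graphs with fractional revival between every two vertices. They assign an odd prime to each non-zero element of $\Z_2^m$ and find the eigenvalues by the Chinese remainder theorem. We keep their primes but write down the weights directly, using the factorization of $U(t)$ that is standard for cubelike graphs (see \cite{BGS,CG} for walks on these graphs).

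\begin{proposition}
For each $m\geq2$, the complete graph on $2^m$ vertices has positive integer weights for which every two vertices admit fractional revival with $\alpha\beta\neq0$.
\end{proposition}
\begin{proof}
Choose distinct odd primes $p_v$ for the non-zero $v\in\Z_2^m$, and let $N$ be their product. Let $P_v$ be the permutation matrix of translation by $v$, and put $A=\sum_{v\neq0}(N/p_v)P_v$. The $P_v$ are commuting involutions, so
\[
U(t)=\prod_{v\ne0}\Big(\cos\frac{Nt}{p_v}\,I-\ii\sin\frac{Nt}{p_v}\,P_v\Big).
\]
At $t=\pi/p_u$, each factor with $v\neq u$ is $\pm I$. Hence
\[
U(\pi/p_u)=\pm(\cos\varphi\,I-\ii\sin\varphi\,P_u),\qquad\varphi=\pi N/p_u^2.
\]
As $2N/p_u^2$ is not an integer, neither $\cos\varphi$ nor $\sin\varphi$ is zero. For the pair $a$, $b$, take $u=b-a$.
\end{proof}

\end{document}
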